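\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Central limit theorem for linear eigenvalue statistics of diluted random graphs. Rough test functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider linear eigenvalue statistics of the Erd\H{o}s--R\'enyi graph with $n$ vertices and mean degree $p_n$, where $p_n\to\infty$ at an arbitrary rate and $p_n/n\to0$. We prove the central limit theorem for test functions with one square integrable derivative. An arbitrary function of bounded variation which varies only inside the bulk may be added, so the eigenvalue counting function is included. The variance is the sum of a term of order $n/p_n$ and a truncated $H^{1/2}$ norm. For the counting function the two terms exchange roles at $p_n\asymp n/\log n$.
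\end{abstract}

\section{Introduction}

This paper is concerned with the fluctuations of the spectrum of the random graph $\mathbf G(n,p_n/n)$. Its adjacency matrix $\widetilde\A=\{\widetilde a_{ij}\}_{i,j=1}^n$ is symmetric and has zero diagonal. The entries above the diagonal are independent, and equal $1$ with probability $q=p_n/n$ and $0$ otherwise. We write $p=p_n$ and set
\[
\A=p^{-1/2}(\widetilde\A-\E\widetilde\A),\qquad \N_n[\varphi]=\Tr\varphi(\A).
\]
In the diluted regime
\begin{equation}\label{reg}
p\to\infty,\qquad p/n\to0,
\end{equation}
the eigenvalue distribution of $\A$ converges to the semicircle law on $[-2,2]$ (see \cite{KKPS}).

The central limit theorem (CLT) for $\N_n[\varphi]$ with fixed $p$ was obtained in \cite{ST10} (see also \cite{BGM}). For the regime (\ref{reg}), Shcherbina and Tirozzi \cite{ST12} proved that $(p/n)^{1/2}(\N_n[\varphi]-\E\N_n[\varphi])$ is asymptotically Gaussian if $\varphi(\lambda)/\cosh(c\lambda)$ belongs to the Sobolev space $H^s$ with $s>3/2$ and the limiting variance is not zero. Polynomial test functions for inhomogeneous graphs were treated in \cite{ZZ}. He \cite{He} proved the CLT for the counting function in the bulk, away from zero, when $n^{\varepsilon}\le p\le n^{1-\varepsilon}$. As at the edge \cite{HLY}, the fluctuations are then driven by the number of edges.

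More is known for Wigner matrices. There the CLT holds in $H^{1+\varepsilon}$ \cite{SW}, and in $H^{1/2+\varepsilon}$ if the test function is supported in the bulk and the entries have a smooth density \cite{LS}. The counting function is Gaussian on the scale $\sqrt{\log n}$ \cite{Gu,OR,BM,LS2}. These results, like \cite{He}, rest on exact formulas or on local semicircle laws. For random graphs, local laws in the usual form \cite{EKYY,ADK,HK} require $p$ to grow at least like a power of $\log n$. For slowly growing $p$ they fail, because finite trees produce eigenvalues of multiplicity $n^{1-o(1)}$ throughout the bulk (cf.\ \cite{Ch}).

Here we treat rough test functions in the whole regime (\ref{reg}). All test functions are real valued, and $\xi^\circ=\xi-\E\xi$. Put
\[
c_j[\varphi]=\frac2\pi\int_0^\pi\varphi(2\cos\theta)\cos j\theta\,d\theta,\qquad
V[\varphi]=\frac12c_2^2[\varphi],\qquad W_n[\varphi]=\frac12\sum_{j=1}^n j\,c_j^2[\varphi].
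\]
The quantity $V[\varphi]$ is the limiting variance found in \cite{ST12}. For $a\ge0$ let $\mathcal L_a$ be the space of locally absolutely continuous functions with
\[
\|\varphi\|_{(a)}^2=\int|\varphi'(\lambda)|^2e^{-a|\lambda|}d\lambda<\infty .
\]

\begin{theorem}\label{t:1}
For all $n$, all $1\le p\le n/2$ and all $\varphi\in\mathcal L_a$,
\begin{equation}\label{poin}
\Var\{\N_n[\varphi]\}\le C_a\,\frac np\,\|\varphi\|_{(a)}^2 .
\end{equation}
Under (\ref{reg}), $(p/n)^{1/2}\N_n^\circ[\varphi]$ converges in distribution to a centered Gaussian random variable with variance $V[\varphi]$.
\end{theorem}

Thus $s>3/2$ can be replaced by $s\ge1$ in both theorems of \cite{ST12}. In particular, every Lipschitz function is admissible.

Let $\mathcal B$ be the space of functions of bounded variation which are constant on $(-\infty,-2+\kappa]$ and on $[2-\kappa,\infty)$ for some $\kappa>0$. No continuity is assumed.

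\begin{theorem}\label{t:2}
Assume (\ref{reg}). Let $\varphi\in\mathcal L_a+\mathcal B$ with $V[\varphi]>0$, and set
\[
\sigma_n^2=\frac np\,V[\varphi]+W_n[\varphi].
\]
Then $\Var\{\N_n[\varphi]\}/\sigma_n^2\to1$, and $\N_n^\circ[\varphi]/\sigma_n$ converges in distribution to the standard Gaussian random variable.
\end{theorem}

For the number of eigenvalues greater than $x$, where $0<|x|<2$, this gives
\[
\sigma_n^2=\frac{x^2(4-x^2)}{8\pi^2}\,\frac np+\frac{\log n}{\pi^2}+O(1).
\]
The first term is the variance in \cite{He} and the second is that of the Gaussian Orthogonal Ensemble. Theorem \ref{t:2} also shows exactly when the normalization of \cite{ST12} is the right one.

\begin{corollary}\label{c:1}
Under the conditions of Theorem \ref{t:2}, $(p/n)^{1/2}\N_n^\circ[\varphi]$ converges to the centered Gaussian law with variance $V[\varphi]$ if and only if $W_n[\varphi]=o(n/p)$. This is always so if $p=o(n/\log n)$. It is so for every sequence (\ref{reg}) if and only if $\sum_j jc_j^2[\varphi]<\infty$.
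\end{corollary}

One may expect the CLT to hold for every $\varphi\in H^s$, $s>1/2$, and for jumps at points $|x|\ge2$. We do not prove either statement, nor do we find the limit when $V[\varphi]=0$.

The main difficulty is slowly growing $p$. We do not move the spectral parameter away from the real axis. Instead we put an imaginary potential on about $n^{1/3}$ random vertices. This changes the counting function by $O(n^{1/3})$, whatever the multiplicities are, and yet it forces most diagonal entries of the resolvent to be close to their semicircle value. The perturbation is similar in spirit to pinning \cite{Mo}. The restriction to typical vertices goes back to \cite{ADK}, and the use of imaginary parts is familiar from random trees (see e.g.\ \cite{AB}). For large $p$ we adapt the moment bootstrap of \cite{CMS} and fluctuation averaging (see \cite{EKYY}). We then follow the characteristics (cf.\ \cite{vSW,HK}) while vertices are added one at a time. A related martingale for tridiagonal models appears in \cite{TV}.

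\section{Proofs}

We write $\|\xi\|_r=\E^{1/r}|\xi|^r$. The symbols $O_2(b)$ and $o_2(b)$ stand for random variables with $\|\cdot\|_2=O(b)$ and $o(b)$. Let $m(z)$ be the root of $m^2+zm+1=0$ with $\Im m>0$. Then $|m|\le1$, and $m(x+\ii0)=-e^{-\ii\theta}$ for $x=2\cos\theta$. Let $T$ be the centered number of edges divided by $p$. Then
\begin{equation}\label{T}
\Var\{T\}=\frac n{2p}+O(1),\qquad \tfrac12(\Tr\A^2)^\circ=(1-2q)T .
\end{equation}

Let $M$ be a real symmetric matrix with zero diagonal and rows $b_i$, and let $\Gamma\ge0$ be diagonal. Set
\[
G=(M-\ii\Gamma-z)^{-1},\qquad F(z)=\frac1\pi\sum_j\arg(z-\mu_j),
\]
where $\mu_j$ are the eigenvalues of $M-\ii\Gamma$ and the arguments lie in $[0,\pi]$. A superscript $(i)$ means that the vertex $i$ is removed. We use the identities
\begin{equation}\label{schur}
X_i:=-\frac1{G_{ii}}=z+\ii\Gamma_{ii}+(G^{(i)}b_i,b_i),\quad
G_{jk}-G^{(i)}_{jk}=\frac{G_{ji}G_{ik}}{G_{ii}},\quad
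F-F^{(i)}=\frac{\arg X_i}\pi .
\end{equation}
The last one follows from Cramer's rule by continuation from $z=\ii\infty$.

Let $N_M(x)$ be the number of eigenvalues of $M$ greater than $x$. If $\Gamma=0$ and $z=x+\ii\eta$, then
\begin{equation}\label{NF}
|N_M(x)-F(z)|\le C\eta\,|\Tr G(z)| ,
\end{equation}
because $\arctan(\eta/u)=\eta u/(u^2+\eta^2)+O(\eta^2/(u^2+\eta^2))$. Our test functions satisfy
\begin{equation}\label{rep}
\N_n^\circ[\varphi]=\int N_\A^\circ(x)\,d\varphi(x).
\end{equation}
At a jump of $\varphi$, a part of the jump multiplies $N_\A^\circ(x-0)$. Our pointwise estimates are locally uniform in $x$, so they extend to one-sided limits. For the same reason we may exclude finitely many values of $x$.

Let $\E_i$ be the average over the $i$-th row and $\Gamma_{ii}$. For functions $f$ invariant under relabelling of the vertices, the Efron--Stein inequality \cite{BLM} gives
\begin{equation}\label{ES}
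\Var\{f\}\le n\,\E|f-f_1|^2 ,
\end{equation}
where $f_1$ is any function that does not depend on the first row or on $\Gamma_{11}$.

The first lemma removes large $|x|$.

\begin{lemma}\label{l:1}
There is an absolute constant $R\ge4$ such that for $1\le p\le n/2$
\[
\int_{|x|\ge R}e^{a|x|}\,\Var\{N_\A(x)\}\,dx\le C_a\,n/p .
\]
\end{lemma}

\textit{Proof.} We use the comparison of \cite{BvH}. By symmetrization, $\E\Tr\A^{2k}$ is at most $(4/p)^k$ times the same moment of $\widetilde\A$ with independent random signs on the edges. In the latter, only closed walks that traverse each edge an even number of times contribute. The walks of a given shape with $v\le k+1$ vertices contribute at most $np^{v-1}$. For a symmetric random sign matrix $Y$ of size $d=\lceil p\rceil+k$, they contribute at least $dp^{v-1}$. Since $\E\|Y\|^{2k}\le(Cd)^k$, we get $\E\Tr\A^{2k}\le n(C+Ck/p)^k$. Take $k=\lceil cpt^2\rceil$. Then for $t\ge R$ the mean number of eigenvalues with $|\lambda|\ge t$ is at most $ne^{-cpt^2}$.

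Let $\A'$ be $\A$ with its first row and column replaced by zeros, and let $\xi=N_\A-N_{\A'}$. By interlacing, $\xi(x)\,\mathrm{sgn}\,x\in\{0,1\}$ for $x\ne0$. So $\Var\{N_\A(x)\}\le n\E|\xi(x)|$ by (\ref{ES}). Let $\psi'(x)=e^{a|x|}\mathbf 1_{|x|\ge R}\,\mathrm{sgn}\,x$. Convexity of $\Tr\psi$ gives
\[
\int|\psi'\xi|\,dx=\Tr\psi(\A)-\Tr\psi(\A')\le2(\A\psi'(\A))_{11}.
\]
Hence the integral in the lemma is at most $2\E\Tr\A\psi'(\A)\le C_ane^{-cp}$. $\square$

\medskip
The next three lemmas deal with small $p$. In them $M=B:=p^{-1/2}\widetilde\A$ and $\Gamma_{ii}=\gamma\mathbf 1_{i\in S}$, where $0<\gamma\le1$. The set $S$ contains each vertex with probability $\beta$, independently of everything else.

The resolvent is taken at a real point $x$ which is not an eigenvalue of $B$, or of a principal submatrix of $B$, for any graph. It exists, since $(B-\ii\Gamma-x)v=0$ implies $\Gamma v=0$. From $\Im G=G^*\Gamma G$ we see that
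\begin{equation}\label{block}
\|\{G_{ij}\}_{i,j\in S}\|\le1/\gamma .
\end{equation}
Removing the vertices of $S$ one by one and using (\ref{schur}), we also get
\begin{equation}\label{rank}
|F(x)-N_B(x)|\le|S| .
\end{equation}
Let $\mathrm d$ denote the chordal distance on the Riemann sphere.

\begin{lemma}\label{l:2}
Let $\tau=(\gamma\beta n)^{-1}$. Let $|f|\le1$ be $1$-Lipschitz with respect to $\mathrm d$. Let either $\omega_i=1$ for all $i$, or $\omega_i=\beta^{-1}\mathbf 1_{i\in S}$ for all $i$. Then
\begin{gather}
\E\{\mathrm d(G_{11},G_{11}^{(2)})\,|\,\Gamma_{11},\Gamma_{22}\}\le C\tau,\label{ins}\\
\E\Big|\frac1n\sum_i\omega_if(G_{ii})-\E_1\{\omega_1f(G_{11})\}\Big|^2\le C\tau .\label{avg}
\end{gather}
\end{lemma}

\textit{Proof.} On $S\setminus\{2\}$ the matrix $G-G^{(2)}$ has rank at most one, and norm at most $2/\gamma$ by (\ref{block}). Hence
\[
\sum_{i\in S\setminus\{2\}}|G_{ii}-G_{ii}^{(2)}|\le2/\gamma .
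\]
By symmetry this gives (\ref{ins}) when $1\in S$. We have $\mathrm d(G_{11},G_{11}^{(2)})=\mathrm d(X_1,X_1^{(2)})$. A change of $\Gamma_{11}$ translates both of these points by at most $1$, so it changes the distance by a bounded factor. This proves (\ref{ins}).

Put $Z_i=\E_i\{\omega_if(G_{ii})\}$ and $\xi_i=\omega_if(G_{ii})-Z_i$. Since $Z_1^{(2)}=Z_2^{(1)}$, (\ref{ins}) gives $\E|Z_1-Z_2|^2\le C\tau$. Since $\E_2\xi_2=0$,
\[
|\E\xi_1\bar\xi_2|=|\E(\xi_1-\xi_1^{(2)})\bar\xi_2|\le\E\{|\xi_1-\xi_1^{(2)}|(\omega_2+1)\}\le C\tau .
\]
Together with $\E|\xi_1|^2\le1/\beta$, these bounds give (\ref{avg}). $\square$

\medskip
Let $d_1$ be the degree of the vertex $1$, and let $J=\{2\cos\theta:\ \sin\theta\ge p^{-1/3}\}$.

\begin{lemma}\label{l:3}
There are absolute constants $p_0$ and $0<\alpha\le1/6$ with the following property. Let $p_0\le p\le n^\alpha$, $\gamma=1/p$, $\beta=n^{-2/3}$ and $x=2\cos\theta\in J$. Then
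\begin{equation}\label{phase}
\arg X_1=\theta+(d_1/p-1)\sin2\theta+O_2\big((p\sin\theta)^{-1}\big).
\end{equation}
\end{lemma}

\textit{Proof.} All constants are absolute, and $p_0$ is large. Write $\rho=\sin\theta$.

\textit{Step 1. A chain of states.} We reach the required $(\beta,\gamma)$ through at most $Cp^3\log n$ states. First $\beta=1$, and $\gamma$ decreases from $1$ to $1/p$ by steps of size at most $p^{-3}$. Then $\gamma=1/p$, and $\beta$ decreases to $n^{-2/3}$ by factors in $[1-p^{-3},1]$, with nested sets $S$. In each state $\tau\le pn^{-1/3}$ and $|\Gamma_{11}-\beta\gamma|\le1/p$.

Put $z=x+\ii\beta\gamma$ and $m=m(z)$. Then $\Im m\ge c_0\rho$ for some $0<c_0\le1$. Define
\[
\chi(g)=\frac{\Im g}{1+|g|^2}=\chi(-1/g),\qquad u=\frac1{\beta n}\sum_{i\in S}\chi(G_{ii}),\qquad u_0=\frac{c_0\rho}{20},\qquad L=p^{2/5}.
\]
Let $g_i=G^{(1)}_{ii}$, $I=\{i\ge2:|g_i|\le2L\}$ and $\langle f\rangle=n^{-1}\sum_{i\ge2}f(g_i)$. Let $\psi(g)$ equal $1$ for $|g|\le L$, vanish for $|g|\ge2L$, and be linear in $|g|$ in between. Call a pair $i\ne j$ in $I$ \emph{coupled} if $|G^{(1)}_{ij}|>p^{-10}$. Consider the conditions
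\begin{itemize}
\item[(i)] $|\langle f\rangle-\E_1f(G_{11})|\le p^{-20}$ for $f=\chi,\ 1-\psi,\ g\psi,\ |g|^2\psi$;
\item[(ii)] there are at most $p^{-50}n^2$ coupled pairs;
\item[(iii)] $|u-\langle\chi\rangle|\le C/p$.
\end{itemize}
Each of them fails with probability at most $p^Cn^{-1/3}$. For (i) this follows from Lemma \ref{l:2} and Markov's inequality. For (iii) we use in addition that conditioning on $1\in S$ changes $\E_1\chi(G_{11})$ by $O(1/p)$. For (ii), note that by (\ref{schur}) a coupled pair satisfies $\mathrm d(g_i,g_i^{(j)})\ge cp^{-22}$, and use (\ref{ins}).

\textit{Step 2. Analysis of one state.} Fix the system without the vertex $1$. Assume (i), (ii) and $\langle\chi\rangle\ge u_0/2$; these conditions depend only on that system. Since $\chi(g)\le1/|g|$ and $1/L\ll u_0$, we have $n^{-1}\sum_I\chi(g_i)\ge u_0/3$.

We first show that $G_{11}$ is rarely large. Let $Y=\Im G^{(1)}\ge0$ and $b=b_1$. Let $b'$ be obtained from $b$ by resampling the coordinates in $I$. As $\Im X_1\ge(Yb,b)$,
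\[
\PP_1\{|G_{11}|>L\}^2\le\PP_1\{(Y(b-b'),b-b')\le4/L\}.
\]
The vector $b-b'$ equals $\pm p^{-1/2}$ on a random set $U\subset I$ of density $2q(1-q)$, and vanishes elsewhere. By (ii) and Chernoff's bound, with probability $1-O(p^{-48})$ the set $U$ contains no coupled pair, $|U|\le4p$, and $\sum_U\chi(g_i)\ge pu_0/6$. The quadratic form is then at least $u_0/6-16p^{-9}>4/L$. Hence $\PP_1\{|G_{11}|>L\}\le Cp^{-24}$, and (i) gives $\langle1-\psi\rangle\le2p^{-20}$.

Set
\[
Q=\frac1p\sum_{i\in I}\widetilde a_{1i}g_i,\qquad w=\E_1Q=\frac1n\sum_{i\in I}g_i,\qquad\text{so that}\quad\Im w\ge u_0/3 .
\]
Let $\mathcal E$ be the event that $|G_{11}|\le L$, that $\Im Q\ge\Im w/2$, that $d_1\le4p$, and that the neighbours of $1$ lie in $I$ and contain no coupled pair. Since $pu_0/L\ge cp^{4/15}$, Chernoff's bound and the above estimates give $\PP_1(\mathcal E^c)\le Cp^{-19}$. Write $\E'\xi=\E_1\{\xi\mathbf 1_{\mathcal E}\}$. By (i),
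\begin{equation}\label{self}
\E'G_{11}=w+O(p^{-10}),\qquad \E'|G_{11}|^2=\frac1n\sum_I|g_i|^2+O(p^{-10}).
\end{equation}
On $\mathcal E$ we have $X_1=x+\ii\Gamma_{11}+Q+O(p^{-9})$, and therefore
\[
|G_{11}|^2=\frac{\Im G_{11}}{\Im X_1}\le\frac{3\,\Im G_{11}}{\Im w}.
\]
With (\ref{self}) this yields $n^{-1}\sum_I|g_i|^2\le4$ and $|w|\le2$. Consequently
\[
\E_1|Q-w|^4\le C(p^{-2}+L^2p^{-3})\le Cp^{-2}.
\]
Put $A=z+w$ and $D=X_1-A$. On $\mathcal E$ we have $D=Q-w+O(1/p)$, so $\E'D=O(1/p)$ and $\E'|D|^4\le Cp^{-2}$. Averaging the identity $AG_{11}=-1-G_{11}D$ gives $Aw=-1+O(p^{-1/2})$, whence $|A|\ge1/3$. Averaging its iterate
\[
AG_{11}=-1+D/A+G_{11}D^2/A
\]
gives $(w-m)(w-1/m)=Aw+1=O(1/p)$. Since $\Im(w-1/m)\ge c_0\rho$, we conclude that
\begin{equation}\label{wm}
|w-m|\le C/(p\rho).
\end{equation}
Now $\chi(G_{11})=\chi(X_1)$ and $\chi(z+m)=\chi(m)\ge10u_0$. So (i) implies
\begin{equation}\label{gain}
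\langle\chi\rangle=\chi(m)+O(p^{-1/2})\ge9u_0 .
\end{equation}

\textit{Step 3. Continuity.} In the first state $|G_{ii}|\le1$ and $\Im G_{ii}\ge(5+d_i/p)^{-1}$, where $d_i$ is the degree of $i$. Thus $u\ge1/14\ge u_0$ if the mean degree is at most $2p$.

A step in $\gamma$ changes $G$ by at most $1/p$ in norm. Consider a step from $S$ to $S'$. With probability at least $1-\exp(-cp^{-3}n^{1/3})$ we have $|S|\le2\beta n$ and $k=|S\setminus S'|\le2p^{-3}\beta n$. The change of $G$ has rank at most $k$. By (\ref{block}), the diagonal entries in $S'$ change by at most $2pk$ in total. Hence every step changes $u$ by $O(1/p)$.

If $\alpha$ is small, then with probability at least $1-p^{-10}$ all these events and (i)--(iii) hold in all states. In that case $u\ge u_0$ in one state implies $u\ge8u_0$ in that state, by (iii) and (\ref{gain}). Hence $u\ge u_0$ in the next state. So the assumptions of Step 2 hold in the last state with probability at least $1-p^{-10}$.

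\textit{Step 4. Conclusion.} In the last state (\ref{wm}) also holds with $m=-e^{-\ii\theta}$, which we now use. On $\mathcal E$,
\[
D_0:=X_1-e^{\ii\theta}=Q-w+O(1/(p\rho)),\qquad G_{11}-m=mG_{11}D_0 .
\]
Thus $|G_{11}-m|\le|D_0|+L|D_0|^2$ and $\E'|G_{11}-m|^2\le C/p$. By (\ref{self}), $n^{-1}\sum_I|g_i-m|^2\le C/p$. Therefore $Q-w=m(d_1/p-1)+O_2(1/p)$. It remains to insert this into
\[
\arg X_1=\theta+\Im(e^{-\ii\theta}D_0)+O(|D_0|^2).
\]
The exceptional events contribute $O_2(p^{-2})$, since $\arg X_1$ and $d_1/p$ have bounded fourth moments. $\square$

\begin{lemma}\label{l:4}
For $p_0\le p\le n^\alpha$,
\begin{gather}
N_B^\circ(x)=\frac{\sin2\theta}\pi\,T+O_2\Big(\frac{\sqrt n}{p\sin\theta}\Big),\qquad x=2\cos\theta\in J,\label{small}\\
\int_{|x|\le R+1}\Var\{N_B(x)\}\,dx\le Cn/p .\label{int}
\end{gather}
\end{lemma}

\textit{Proof.} Take $\beta,\gamma$ as in Lemma \ref{l:3}. By (\ref{rank}), $N_B-F=O_2(n^{1/3})=O_2(\sqrt n/p)$. Apply (\ref{ES}) to $F-\pi^{-1}T\sin2\theta$ and use (\ref{schur}) and (\ref{phase}). This gives (\ref{small}), and also bounds the part of (\ref{int}) over $J$.

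For the remaining part put $\xi(x)=\pi^{-1}\arg X_1(x)-\mathbf 1_{x<0}$. Then $x\xi(x)\ge0$ and $\Var\{F(x)\}\le n\E|\xi(x)|$. If $1\notin S$, then $X_1(z)/z=1-d_1/(pz^2)+O(z^{-3})$ at infinity, and
\[
\log\frac{X_1(z)}z=\int\frac{\xi(x)\,dx}{x-z}.
\]
Comparing the terms of order $z^{-2}$, we obtain the trace formula $\int|x\xi(x)|\,dx=d_1/p$. Hence
\[
\int_{|x|\le R+1}|x|\,\E|\xi|\,dx\le1+C\beta .
\]
On the other hand, by (\ref{phase}), on $J$ we have
\[
\E|\xi|=\xi_0+O\big((p\sin\theta)^{-1}\big),\qquad \xi_0(x)=\pi^{-1}\arccos(|x|/2).
\]
One computes $\int_{-2}^2|x|\xi_0\,dx=1$. The contribution of $[-2,2]\setminus J$ to this integral is $O(1/p)$. Therefore $\int_J|x|\,\E|\xi|\,dx\ge1-C/p$. Subtracting, we find that the integral of $\E|\xi|$ over $[-R-1,R+1]\setminus J$ is $O(1/p)$. $\square$

\medskip
The matrix $\A-(\sqrt p/n)\mathbf 1$ differs from $B$ by a matrix of rank one. So
\begin{equation}\label{AB}
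|N_\A(x+\sqrt p/n)-N_B(x)|\le1 .
\end{equation}

We turn to $n^\alpha\le p\le n/2$, and from now on $\Gamma=0$. The matrix $H=(1-q)^{-1/2}\A$ has off-diagonal entries with $\E h_{ij}=0$, $\E h_{ij}^2=1/n$ and $|h_{ij}|\le p^{-1/2}$. Let $H_k$ be its upper left $k\times k$ corner. For $G=(H_k-z)^{-1}$ put $s=n^{-1}\Tr G$ and
\[
\zeta_i=(1-\E_i)X_i=\zeta_i'+\zeta_i'',\qquad
\zeta'_i=\sum_jG^{(i)}_{jj}\Big(h_{ij}^2-\frac1n\Big),\qquad \zeta''_i=\sum_{j\ne l}G^{(i)}_{jl}h_{ij}h_{il}.
\]
We consider $z=x+\ii\eta$ with $|x|\le2R$ and $1/(2n)\le\eta\le6$, and set
\[
\Psi=(n\eta)^{-1/2}+p^{-0.49}.
\]
It is important that the next two lemmas contain no logarithmic factors.

\begin{lemma}\label{l:5}
Let $k\ge n/3$ or $\eta\ge c$. For every fixed $r$ and $i\ne j$,
\[
\|G_{ii}\|_r+\|X_i\|_r\le C_r,\qquad \|G_{ij}\|_r+\|\zeta_i'\|_r+\|\zeta_i''\|_r\le C_r\Psi .
\]
\end{lemma}

\textit{Proof.} For $r\ge2$ and coefficients $v_j$ independent of the $i$-th row, Rosenthal's inequality \cite{BLM} gives
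\[
\Big\|\sum_jv_jh_{ij}\Big\|_r\le Cr\Big(\Big\|\frac1n\sum_j|v_j|^2\Big\|_{r/2}^{1/2}+p^{-\frac12+\frac1r}\max_j\|v_j\|_r\Big)\le Cr\max_j\|v_j\|_r .
\]
For $\zeta_i''$ we decouple the two factors $h$ \cite[Theorem 6.1.1]{Ve}. We then apply the second bound to the outer sum and the first bound to the inner sum. For $\zeta_i'$ we apply Rosenthal's inequality directly. Since $\sum_l|G^{(i)}_{jl}|^2=\Im G^{(i)}_{jj}/\eta$, we get
\begin{equation}\label{lde}
\|(G^{(i)}b_i)_j\|_r+\|\zeta_i'\|_r+\|\zeta_i''\|_r\le Cr^2\Big(1+\max_{j,l}\|G^{(i)}_{jl}\|_r\Big)\Big((n\eta)^{-\frac12}+p^{-\frac12+\frac1r}\Big).
\end{equation}
Put $\varepsilon_i=X_i-z-s$. As $|s-s^{(i)}|\le1/(n\eta)$, we have $\varepsilon_i=\zeta_i+O(1/(n\eta))$. Also $G_{ij}=-G_{ii}(G^{(i)}b_i)_j$. In view of (\ref{lde}) with $r\ge100$, it suffices to bound all moments of all entries of $G$ and $G^{(i)}$. This is trivial if $\eta\ge c$.

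Summing $G_{ii}(z+s)=-1-G_{ii}\varepsilon_i$ over $i$ gives
\begin{equation}\label{sce}
s(z+s)+k/n=-\mathcal R,\qquad \mathcal R=\frac1n\sum_iG_{ii}\varepsilon_i .
\end{equation}
Hence $|s|\le|z|+1+|\mathcal R|$ and $G_{ii}(k/n+\mathcal R)=s(1+G_{ii}\varepsilon_i)$. For $k\ge n/4$ it follows that
\begin{equation}\label{boot}
|G_{ii}|\le4(|z|+1+|\mathcal R|)(1+|G_{ii}\varepsilon_i|)+4|G_{ii}\mathcal R| .
\end{equation}
Moreover, for $\eta'\le\eta$ the spectral theorem gives
\begin{equation}\label{mono}
|G_{ij}(x+\ii\eta')|\le|G_{ij}(z)|+(\eta/\eta')\,|G_{ii}(z)G_{jj}(z)|^{1/2}.
\end{equation}

Let $\nu=\alpha/20$, $K=8R+9$, $\eta_l=4^{-l/\nu}$ and $r_l=(n\eta_l)^\nu$. We claim that
\[
\max_{i,j}\|G_{ij}(x+\ii\eta_l)\|_{r_l}\le K\qquad\text{if } k\ge n/4+l\ \text{ and }\ n\eta_l\ge C_0,
\]
where $C_0$ is a large constant. This is clear for $l=0$. Assume it for $l-1$. Since $r_{l-1}=4r_l$, (\ref{mono}) bounds the $L^{4r_l}$ norms of the entries of $G$ and $G^{(i)}$ at $\eta_l$ by $CK$. By (\ref{lde}) and $p^{-1/4}\le(n\eta_l)^{-5\nu}$, the $L^{4r_l}$ norms of $\varepsilon_i$ and $(G^{(i)}b_i)_j$ are at most $CK(n\eta_l)^{-3\nu}$. Now (\ref{boot}), the formula for $G_{ij}$ and H\"older's inequality give the claim for $l$.

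For fixed $r$ the claim applies as long as $n\eta_l\ge\max(C_0,r^{1/\nu})$, and $l=O(\log n)$. The remaining $\eta$ are covered by (\ref{mono}). $\square$

\medskip
Let $m_t(z)$ be the root of $m_t(z+m_t)+t=0$ with $\Im m_t>0$, so that $m_1=m$.

\begin{lemma}\label{l:6}
Let $k\ge n/2$ or $\eta\ge c$. Let $|t-k/n|\le1/n$ and $\Im(z+m_t)\ge c$. Put $\delta=s-m_t$ and $g=-1/(z+m_t)$. Then
\[
\|\delta\|_r+\|G_{ii}-g\|_r\le C_r\Psi,\qquad\|\delta\|_2\le C\Psi^2,\qquad\|\delta\|_4\le C\Psi^{4/3}.
\]
\end{lemma}

\textit{Proof.} By (\ref{sce}), $\delta\,(s+z+m_t)=-\mathcal R+O(1/n)$. So $|\delta|\le C|\mathcal R|+C/n$. Together with $G_{ii}-g=gG_{ii}(\delta+\varepsilon_i)$ and Lemma \ref{l:5}, this gives the first bound. It follows that
\[
\mathcal R=\frac gn\sum_i\zeta_i+O_2(\Psi^2).
\]
By (\ref{schur}),
\[
\zeta_1-\zeta_1^{(2)}=-(1-\E_1)\big(G_{12}^2X_1X_2X_1^{(2)}\big)=O_2(\Psi^2).
\]
Hence $\E\zeta_1\bar\zeta_2=\E(\zeta_1-\zeta_1^{(2)})\overline{(\zeta_2-\zeta_2^{(1)})}=O(\Psi^4)$. Also $n^{-1}\E|\zeta_1|^2\le C\Psi^4$. This proves the second bound. The third follows by interpolation between $L^2$ and $L^8$. $\square$

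\medskip
We can now prove the variance bound.

\medskip
\textit{Proof of (\ref{poin}).} By (\ref{rep}), the Schwarz inequality and Lemma \ref{l:1}, we may assume that $\varphi'$ is supported in $[-R,R]$ and $\int\varphi'^2=1$. For $p\le p_0$ we use $\Var\{N_\A(x)\}\le n$. For $p_0\le p\le n^\alpha$ we use (\ref{int}) and (\ref{AB}).

Let $p\ge n^\alpha$. After rescaling we work with $M=H$ and $\mathrm{supp}\,\varphi'\subset[-2R,2R]$. Take $\eta=1/n$. By (\ref{NF}) and Lemma \ref{l:5}, up to a constant and an error $O_2(1)$, the statistic equals
\[
\Phi=\int F(x+\ii\eta)\varphi'(x)\,dx .
\]
Adding an absent edge $ij$ increases $h_{ij}$ by $y=(p(1-q))^{-1/2}$. This multiplies $\det(z-H)$ by $(1+yG_{ij})^2-y^2G_{ii}G_{jj}$. Let $\Lambda=\max(|G_{ii}|,|G_{jj}|,|G_{ij}|)$. The change of $F(z)$ is
\[
\frac{2y}\pi\,\Im G_{ij}+O(y^2\Lambda^2).
\]
For $y\Lambda\le1/10$ this is Taylor's formula. Otherwise it holds because the change is at most $2$ in absolute value.

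Let $P_\eta$ be the Poisson kernel and $f=\varphi'*P_\eta$. The change of $\Phi$ is then $2yf(H)_{ij}+O_2(1/p)$. Apply the Efron--Stein inequality edge by edge. The term of the edge $ij$ equals $q$ times the expectation of the squared change on the event that the edge is absent. Therefore
\[
\Var\{\Phi\}\le\frac Cn\,\E\Tr f^2(H)+C\,\frac np .
\]
Finally, by Jensen's inequality and Lemma \ref{l:5},
\[
\E\Tr f^2(H)\le\frac1\pi\int\varphi'^2(x)\,\E\Im\Tr G(x+\ii\eta)\,dx\le Cn.\qquad\square
\]

Next we consider $\varphi\in\mathcal B$; constants may now depend on $\varphi$. With $x=2\cos\theta$ we have
\begin{equation}\label{cj}
c_j[\varphi]=\frac2{\pi j}\int\sin j\theta\,d\varphi(x).
\end{equation}
Since $\sum_{j\le n}j^{-1}\cos j\theta=-\log(|\theta|+1/n)+O(1)$ for $|\theta|\le\pi$, it follows that
\begin{equation}\label{energy}
W_n[\varphi]=\frac1{\pi^2}\iint\log\frac1{|x-x'|+1/n}\,d\varphi(x)\,d\varphi(x')+O(1)=O(\log n).
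\end{equation}

\begin{lemma}\label{l:7}
Assume (\ref{reg}) and let $\varphi\in\mathcal B$.

(a) If $p\le n^{9/10}$, then $\N_n^\circ[\varphi]=c_2[\varphi]T+o_2(\sqrt{n/p})$.

(b) If $p\ge n^{9/10}$, then
\[
\N_n^\circ[\varphi]=c_2[\varphi]T+\sum_{k=1}^n\Delta_k+O_2(1).
\]
Here $\Delta_k$ is a quadratic form in $(h_{ki})_{i<k}$ with zero diagonal, whose coefficients depend only on $H_{k-1}$. With $\E_k$ the average over $(h_{ki})_{i<k}$,
\begin{equation}\label{qv}
\sum_k\E_k\Delta_k^2=W_n[\varphi]+O_2(1),\qquad\sum_k\E\Delta_k^4=O(1).
\end{equation}
\end{lemma}

\textit{Proof.} For $p\le n^\alpha$, (a) follows from (\ref{small}), (\ref{AB}), (\ref{rep}) and (\ref{cj}). For larger $p$ we may replace $\A$ by $H$. Indeed, a dilation by the factor $1+O(q)$ changes $c_2$ by $O(q)$ and, by (\ref{energy}), changes $W_n$ by $O(1)$. Moreover $qT=O_2(1)$, and $\frac12(\Tr H^2)^\circ=T+O_2(1)$. Below, $x=2\cos\theta$ ranges over a compact subset of $(-2,2)$. By (\ref{NF}) and Lemma \ref{l:5},
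\begin{equation}\label{NF1}
N_H(x)=F(x+\ii/n)+O_2(1).
\end{equation}

(a) Let $n^\alpha\le p\le n^{9/10}$, $\eta=p^{1.01}/n$, $z=x+\ii\eta$ and $m=m(z)$. We have $\partial_yF(x+\ii y)=-\pi^{-1}n\,\Re s$. So (\ref{NF1}) and the bound $\|\delta\|_2\le C\Psi^2$ give
\[
N_H^\circ(x)-F^\circ(z)=O_2(\log n+p^{0.03})=o_2(\sqrt{n/p}).
\]
At the point $z$ we have $\Psi\le2p^{-0.49}$, and Lemmas \ref{l:5} and \ref{l:6} give
\[
s^{(1)}-m=O_2(\Psi^2),\qquad
\zeta_1'=m\sum_j\Big(h_{1j}^2-\frac1n\Big)+O_2(\Psi p^{-1/2}),\qquad
\E|\zeta_1''|^2\le\frac{2\E\Im s^{(1)}}{n\eta}=o(1/p).
\]
Expanding the argument of $X_1=-1/m+(s^{(1)}-m)+\zeta_1$, we get
\[
\arg X_1=\mathrm{const}-\Im(m^2)\sum_jh_{1j}^2+o_2(p^{-1/2}).
\]
By (\ref{ES}), the variance of $F(z)+(2\pi)^{-1}\Im(m^2)\Tr H^2$ is $o(n/p)$. Since $-\Im(m^2)\to\sin2\theta$ uniformly in $x$, integration against $d\varphi$ proves (a).

(b) Let $z=x+\ii/n$ and $m=m(z)$. For $t=k/n$ put
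\[
z_k=z+(1-t)m=-1/m-tm .
\]
Then $m_t(z_k)=tm$, $z_k+m_t(z_k)=-1/m$, and $\eta_k:=\Im z_k\asymp(n-k+1)/n$. Let $\Psi_k$ be the value of $\Psi$ at $z_k$. Since $p\ge n^{9/10}$,
\begin{equation}\label{sum}
\sum_k\Psi_k^{7/3}=O(1).
\end{equation}
Let $F_k$ and $s_k$ correspond to $H_k$, and put $\delta_k(w)=s_{k-1}(w)-m_t(w)$. By Harnack's inequality for $\Im(w+m_t(w))$, Lemma \ref{l:6} applies when $|w-z_k|\le2\eta_k$ and $\Im w\ge\eta_k/2$. Cauchy's formula then gives
\begin{equation}\label{der}
\delta_k'(w)=O_2(\Psi_k^2/\eta_k),\qquad|w-z_k|\le\eta_k,\quad\Im w\ge3\eta_k/4 .
\end{equation}

Write $\delta_k=\delta_k(z_k)$, and let $\zeta_k$ and $X_k=-1/m+\delta_k+\zeta_k$ refer to the last row of $H_k$ at $z_k$. Since $z_{k-1}=z_k+m/n$,
\[
\pi\big(F_k(z_k)-F_{k-1}(z_{k-1})\big)=\arg X_k+\Im\Big(m\int_0^1s_{k-1}(z_k+um/n)\,du\Big).
\]
Up to deterministic terms, the two summands on the right are
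\[
-\Im\Big(m(\delta_k+\zeta_k)+\frac{m^2}2(\delta_k+\zeta_k)^2\Big)+O_2(\Psi_k^3)
\qquad\text{and}\qquad\Im(m\delta_k)+O_2(\Psi_k^4).
\]
The terms linear in $\delta_k$ cancel. By Lemmas \ref{l:5} and \ref{l:6}, $\delta_k^2$ and $\delta_k\zeta_k$ are $O_2(\Psi_k^{7/3})$. The martingale $\sum_k(1-\E_k)\zeta_k^2$ has variance at most $C\sum_k\Psi_k^4=O(1)$. Further, with $G=(H_{k-1}-z_k)^{-1}$,
\[
\E_k\zeta_k^2=\frac2n\,s_{k-1}'(z_k)+\Big(\Var\{h_{12}^2\}-\frac2{n^2}\Big)\sum_iG_{ii}^2 .
\]
The coefficient of the last sum is $O(1/(np))$, and $\|G_{ii}-m\|_4\le C\Psi_k$. So by (\ref{der}), $\E_k\zeta_k^2$ is deterministic up to $O_2(\Psi_k^3)$. Summing over $k$ and using (\ref{NF1}) and (\ref{sum}), we obtain
\[
N_H^\circ(x)=-\frac1\pi\sum_k\Im(m\zeta_k)+O_2(1).
\]
Replacing $G_{ii}$ by $m$ in $\zeta_k'$ costs a martingale of variance at most $C\sum_k\Psi_k^2/p=O(1)$. Hence the terms $\zeta_k'$ contribute $\pi^{-1}T\sin2\theta+O_2(1)$. Integration against $d\varphi$ gives the required expansion with
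\[
\Delta_k=\sum_{i\ne j}f_k(H_{k-1})_{ij}h_{ki}h_{kj},\qquad
f_k(\lambda)=-\frac1\pi\int\Im\frac m{\lambda-z_k}\,d\varphi(x).
\]
By Lemma \ref{l:5}, $\|\Delta_k\|_4\le C\Psi_k$, which gives the second part of (\ref{qv}). Also
\[
\E_k\Delta_k^2=\frac2{n^2}\Tr f_k^2(H_{k-1})+O_2(1/n).
\]
Let $(m',z_k')$ be the pair that corresponds to another point $x'$, or its complex conjugate. Put $\omega=mm'$. The resolvent identity gives
\[
\frac\omega n\Tr G(z_k)G(z_k')=\omega\,\frac{s_{k-1}(z_k)-s_{k-1}(z_k')}{z_k-z_k'}=\frac{t\omega^2}{1-t\omega}+O_2(\Psi_k^2/\eta_k).
\]
Here we used Lemma \ref{l:6} if $|z_k-z_k'|\ge\eta_k/4$, and (\ref{der}) otherwise. The errors, divided by $n$, are summable by (\ref{sum}). Since $|\omega|\le1-c/n$,
\[
\frac1n\sum_k\frac{t\omega^2}{1-t\omega}=-\log(1-\omega)+O(1).
\]
Now take $m'=m(x'+\ii/n)$ and use $2\,\Im u\,\Im v=\Re(u\bar v-uv)$. This yields
\[
\sum_k\E_k\Delta_k^2=\frac1{\pi^2}\iint\log\frac{|1-mm'|}{|1-m\overline{m'}|}\,d\varphi(x)\,d\varphi(x')+O_2(1).
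\]
In the bulk, $|1-mm'|\asymp1$ and $|1-m\overline{m'}|\asymp|x-x'|+1/n$. Comparison with (\ref{energy}) completes the proof. $\square$

\medskip
\textit{Proof of Theorem \ref{t:1}.} The bound (\ref{poin}) has been proved. We show that under (\ref{reg})
\begin{equation}\label{lin}
\N_n^\circ[\varphi]=c_2[\varphi]T+o_2(\sqrt{n/p}),\qquad\varphi\in\mathcal L_a .
\end{equation}
The CLT then follows from (\ref{T}) and the CLT for the binomial law.

By (\ref{poin}) and the continuity of $c_2$ on $\mathcal L_a$, it suffices to take $\varphi'$ in the dense set $C_c^\infty(\mathbb R\setminus\{\pm2\})$. If $\varphi'$ is supported in $(-2,2)$, then $W_n[\varphi]=O(1)$, and (\ref{lin}) follows from Lemma \ref{l:7}.

If $\varphi'$ is supported outside $[-2,2]$, then $c_2[\varphi]=0$. Up to a constant, $\varphi$ is then a difference of two convex $C^1$ functions $\psi$ with bounded derivatives, vanishing on $[-2,2]$. As in \cite{GZ}, we use the convexity of $\Tr\psi$. Resampling the edge $ij$ decreases $\Tr\psi(\A)$ by at most $2p^{-1/2}|\psi'(\A)_{ij}|$. The one-sided form of the Efron--Stein inequality \cite{BLM} and the semicircle law give
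\[
\Var\{\N_n[\psi]\}\le\frac2p\,\E\Tr\psi'(\A)^2=o(n/p).\qquad\square
\]

\textit{Proof of Theorem \ref{t:2}.} Write $\varphi=\varphi_1+\varphi_2$ with $\varphi_1\in\mathcal L_a$ and $\varphi_2\in\mathcal B$. The functional $W_n^{1/2}$ is a seminorm, and $W_n[\varphi_1]=O(1)$. Hence $W_n[\varphi]=W_n[\varphi_2]+o(\sigma_n^2)$. By passing to subsequences we may treat two cases separately.

If $p\le n^{9/10}$, then $W_n[\varphi]=o(n/p)$. The theorem follows from (\ref{lin}) and Lemma \ref{l:7}(a).

If $p\ge n^{9/10}$, then (\ref{lin}) and Lemma \ref{l:7}(b) give
\[
\N_n^\circ[\varphi]=\sum_k\big(c_2[\varphi]T_k+\Delta_k\big)+o_2(\sigma_n),\qquad T_k=\frac1p\sum_{i<k}(\widetilde a_{ki}-q).
\]
The sum is a martingale, and $\E_kT_k\Delta_k=0$. By (\ref{T}) and (\ref{qv}), the sum of its conditional variances is $\sigma_n^2+o_2(\sigma_n^2)$. This gives the asymptotics of the variance. The sum of the fourth moments of the increments is $O(1+n/p^2)=o(\sigma_n^4)$. These two conditions imply the martingale CLT \cite{Br}. $\square$

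\medskip
\textit{Proof of Corollary \ref{c:1}.} The first assertion follows from Theorem \ref{t:2}, and the second from $W_n[\varphi]=O(\log n)$. If $\sum_jjc_j^2[\varphi]<\infty$, then $W_n[\varphi]=o(n/p)$ for every sequence (\ref{reg}). Otherwise $p=n/W_n[\varphi]$ satisfies (\ref{reg}) and violates this condition. $\square$

\end{document}
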